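\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\def\Pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\FN{\mathbb{F}\mathcal{N}}
\def\tr{\mathrm{tr}\,}
\def\eye{\mathrm{I}}
\def\Fr{\mathrm{F}}
\def\Pe{\bar P_{\mathrm{err}}}
\def\bg{\bar\gamma}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}

\begin{document}
\title{A Sharp Threshold for Jointly Sparse Support Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of temporal samples needed to identify the common support of jointly sparse Gaussian signals through a single Gaussian measurement matrix is determined up to a factor $1+o(1)$. The threshold is the larger of two explicit quantities. One comes from exchanging a single index, and the other from the entropy of the whole support. The optimal probability of error tends to zero above the threshold and to one below it. For $K$-sparse signals of length $N$ and $M$ measurements per sample, the result holds when $M\gg\log N$ and $M^2\gg K\log(N/K)$, provided that $K$ or the number of samples grows. The noise variance $\sigma^2$ may scale arbitrarily, except that the case $K\sim M$, $\sigma^2=o(M)$ is excluded. In this range the gap between the necessary and sufficient conditions of Tang and Nehorai is closed, and later order-wise bounds are replaced by the exact constant. When $K\log(N/K)/M^2$ diverges, the required number of samples is shown to grow exponentially in this ratio.
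\end{abstract}

\begin{IEEEkeywords}
Activity detection, Gallager bound, jointly sparse signals, multiple measurement vectors, sharp threshold, strong converse, support recovery
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{J}{ointly} sparse signals have their non-zero entries in the same positions, and support recovery is the task of finding these positions. We observe
\begin{equation}\label{model}
Y=AX+W,
\end{equation}
where $A\in\mathbb F^{M\times N}$ is known, $\mathbb F=\mathbb R$ or $\mathbb C$, and only $K$ rows of $X\in\mathbb F^{N\times T}$ are non-zero. These rows have independent Gaussian entries of variance one, and the noise $W$ has independent Gaussian entries of variance $\sigma^2$. In array processing, $M$ counts sensors and $T$ counts temporal samples. In activity detection for massive random access, $M$ is the pilot length and $T$ is the number of antennas. In both settings one asks how large $T$ must be.

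Tang and Nehorai \cite{TN} studied this question as a multiple-hypothesis test. Let $\kappa=1/2$ in the real case and $\kappa=1$ in the complex case. For a standard Gaussian $A$, their sufficient condition is
\begin{equation}\label{TNsuff}
M=\Omega\Big(K\log\frac NK\Big),\qquad \kappa T\log\frac M{\sigma^2}\gg\log[K(N-K)],
\end{equation}
and their necessary condition is $MT=\Omega(\sigma^2\log\frac NK)$. They left the gap between the two as an open problem, even for $K=1$.

Later work has made progress in two directions. Jin and Rao \cite{JR} found the sharp number of measurements when $K$, $T$ and the non-zero entries stay fixed. For growing $K$, it was realized that second-order statistics identify supports much larger than $M$ \cite{PV,KQP}. Fengler \emph{et al.} \cite{FHJC} proved exact recovery for $K=O(M^2/\log^2\frac NK)$, with a sample size specified up to constants. Khanna and Murthy \cite{KM} allowed unknown signal variances when $M=\Omega(\sqrt K\log N)$. Gao \emph{et al.} \cite{Gao25} obtained necessary and sufficient conditions of matching order in certain regimes with $K=O(M^2/\log^2M)$; see \cite{Gao22} for the weaker per-user error criterion. In a different model, with a fresh matrix for each sample, Ramesh, Murthy and Tyagi \cite{RMT} found the order $(K/M)^2\log[K(N-K)]$ for $\log^2K\le M<K/2$. To our knowledge, no sharp threshold for \eqref{model} with growing $K$ was known.

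We find this threshold. Let $\gamma>0$ solve
\begin{equation}\label{gamma}
\frac M\gamma=\sigma^2+\frac K{1+\gamma},
\end{equation}
and define
\begin{align}
J&=M\log\frac{(\sigma^2+K)\gamma}{M}-K\log(1+\gamma)+\frac{K\gamma}{1+\gamma},\label{J}\\
T_1&=\inf_{0<s<1}\frac{s\log(N-K)+(1-s)\log K}{\kappa\,[\log(1+s\gamma)-s\log(1+\gamma)]},\qquad
T_2=\frac{K\log(N/K)}{\kappa J},\qquad T^*=\max\{T_1,T_2\}.\label{Tstar}
\end{align}

This paper makes three contributions. First, under the assumptions of Section \ref{sec:model}, the optimal probability of error tends to one if $T\le(1-\varepsilon)T^*$ and to zero if $T\ge(1+\varepsilon)T^*$ (Theorems \ref{thm_nec} and \ref{thm_suf}). The same formula covers $K<M$ and $K>M$, at high and low noise. Second, the result holds up to $K\log\frac NK=o(M^2)$. For $N=K^a$ with $a>1$, this extends the sparsity range $O(M^2/\log^2N)$ of \cite{FHJC,KM,Gao25} to $o(M^2/\log N)$. Third, Theorem \ref{thm_range} shows that the sample size grows exponentially beyond this range.

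Several ingredients are borrowed. The number $\gamma$ is the signal-to-interference ratio of Tse and Hanly \cite{TH}, and $J$ involves the log-determinant formula of Verd\'u and Shamai \cite{VS}. Our upper bound starts from Gallager's argument \cite{Gal}, which was applied to support recovery in \cite{AAS}. We group errors by their overlap with the true support as in \cite{TN,SC}. Thresholds that are the maximum of a local and a global term are familiar from group testing \cite{CS}, and the low-SNR form of $T_1$ parallels the exact recovery boundary in the Gaussian sequence model (see \cite{GS}). At low SNR we decode by covariance matching, as in \cite{PV,FHJC}. The main new steps are an evaluation of Gallager's bound for unknown Gaussian amplitudes that preserves the constant at every overlap, and a one-sided isometry estimate that saves a logarithm.

Section \ref{sec:pre} fixes the model and collects preliminaries. Sections \ref{sec:upper} and \ref{sec:lower} develop upper and lower bounds on the probability of error. Section \ref{sec:gauss} derives the necessary and sufficient conditions, and Section \ref{sec:concl} lists the cases that remain open. Technical proofs are in the appendices.

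\section{Notations, Models, and Preliminaries}\label{sec:pre}

\subsection{Notations}
The $k$th column of $A$ is $a_k$, and $A_U$ consists of the columns indexed by $U$. We write $^\dagger$ for the conjugate transpose, $|\cdot|$ for determinant or cardinality, and $\|\cdot\|$, $\|\cdot\|_\Fr$ for the operator and Frobenius norms. A matrix is \emph{standard} if its entries are i.i.d.\ $\FN(0,1)$. The squared norm $G_n$ of a standard $n$-vector satisfies $\E e^{-\kappa tG_n}=(1+t)^{-\kappa n}$. We put
\begin{gather*}
\Sigma_U=\sigma^2\eye+A_UA_U^\dagger,\qquad \nu=\sigma^2+K,\qquad \bg=\frac{\gamma}{1+\gamma},\\
L_0=\log(N-K),\qquad L_1=\log K,\qquad L_2=K\log\frac NK,\\
\phi(x)=x-1-\log x,\qquad \psi_s=\log(1+s\gamma)-s\log(1+\gamma).
\end{gather*}
Limits are taken as $N\to\infty$, and w.h.p.\ means with probability tending to one. The relations $f\lesssim g$, $f\asymp g$, $f\ll g$ and $f\sim g$ mean $f=O(g)$, $f=\Theta(g)$, $f=o(g)$ and $f/g\to1$. The positive constants $c,C$ may change from line to line.

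\subsection{Models}\label{sec:model}
The matrix $A$ is standard, and the support $S$ is uniform among the $K$-subsets of $\{1,\dots,N\}$. Given $A$ and $S$, the columns of $Y$ are i.i.d.\ $\FN(0,\Sigma_S)$, with joint density $p(Y|S)$. The decoder knows $A$, $K$ and $\sigma^2>0$, so maximum likelihood is optimal. Let $P_{\mathrm{err}}(A)$ be its probability of error, and let $\Pe=\E P_{\mathrm{err}}(A)$. If $\Pe$ tends to $0$ or $1$, then $P_{\mathrm{err}}(A)$ has the same limit in probability. By symmetry, we may fix $S$ when computing $\Pe$.

All of $M,K,T,\sigma^2$ may depend on $N$. Except in Theorem \ref{thm_range}, we assume:
\begin{itemize}
\item[(A1)] $1\le K\le N/2$, $M\gg\log N$ and $M^2\gg K\log(N/K)$;
\item[(A2)] $|K/M-1|+\sigma^2/M$ is bounded away from zero;
\item[(A3)] $K+T\to\infty$.
\end{itemize}
Equation \eqref{gamma} gives $\bg\le M/\nu\le\gamma\le M/\sigma^2$. To prove a limit for $\Pe$, it suffices to prove it along some subsequence of each subsequence. We may therefore assume that $K$ is bounded or diverges, and that one of the following regimes holds.
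\begin{itemize}
\item[(I)] $\gamma\to0$. Then $M/\nu\sim\gamma$.
\item[(II)] $\gamma$ has a finite positive limit. Then $K,\sigma^2=O(M)$. Either $\sigma^2\asymp M$ (regime IIa), or $\sigma^2=o(M)$ and $\lim K/M>1$ (regime IIb).
\item[(III)] $\gamma\to\infty$. Then $\sigma^2=o(M)$ and $K\le(1+o(1))M$. By (A2), $K\le(1-c)M$, and so $\gamma\sigma^2\sim M-K$.
\end{itemize}

\subsection{Preliminaries}
We use the following known facts, valid over both fields. For (F1)--(F4), see \cite{Ver,BS,TH}.
\begin{itemize}
\item[(F1)] A $1$-Lipschitz function of a standard matrix exceeds its median by $t$ with probability at most $e^{-t^2/2}$. The same holds for the lower tail.
\item[(F2)] For $p\ge q$ and fixed $\eta>0$, the singular values of a standard $p\times q$ matrix are all within $\sqrt q+\eta\sqrt p$ of $\sqrt p$, except with probability $O(e^{-c_\eta p})$.
\item[(F3)] Let $a,a'$ be independent standard $M$-vectors, and let $R$ be Hermitian with $\|R\|\le1/M$. For $0<x\le1$, each of $|a^\dagger Ra-\tr R|$ and $|a^\dagger Ra'|$ exceeds $x$ with probability at most $Ce^{-cx^2M}$. Also, $\E e^{xM|a^\dagger Ra-\tr R|}\le2e^{Cx^2M}$ for $0\le x\le c$.
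\item[(F4)] (Marchenko--Pastur law.) Let $\gamma(k,v)$ solve \eqref{gamma} with $(k,v)$ in place of $(K,\sigma^2)$. If $B$ is standard of size $M\times k$, $k=O(M)$ and $v\asymp M$, then $\tr(v\eye+BB^\dagger)^{-1}-\gamma(k,v)\to0$ in probability.
\item[(F5)] (Hypercontractivity \cite{Nel}.) If the standard vectors $z,z'$ are jointly Gaussian with cross-covariance $\rho\eye$, then $\Pr(z\in E,z'\in E)\le\Pr(z\in E)^{2/(1+|\rho|)}$ for each set $E$ defined by a condition on the norm.
\item[(F6)] (Bidiagonal model \cite{DE}.) For $p\ge q$, the singular values of a standard $p\times q$ matrix have the law of those of a $q\times q$ bidiagonal matrix with independent entries. The squared diagonal entries are distributed as $G_p,\dots,G_{p-q+1}$, and the squared off-diagonal entries as $G_{q-1},\dots,G_1$.
\end{itemize}

For $k\ge0$ and $v>0$, define
\[
F(k,v)=\min_{g>0}\Big\{k\log(1+g)+vg-M\log\frac gM-M\Big\}.
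\]
The minimizer is $\gamma(k,v)$, which decreases in both arguments. As a minimum of affine functions, $F$ is jointly concave. Moreover,
\begin{equation}\label{Fprop}
\partial_vF=\gamma(k,v),\quad \partial_kF=\log(1+\gamma(k,v)),\quad F(0,v)=M\log v,\quad J=F(0,\nu)-F(K,\sigma^2),
\end{equation}
and
\begin{equation}\label{vgamma}
v\gamma(k,v)=M-k+\frac{k}{1+\gamma(k,v)}.
\end{equation}

\begin{lm}\label{lm_thr}
The quantities in \eqref{J} and \eqref{Tstar} have the following properties.
\begin{enumerate}
\item There is $s_*\in[0,\frac12]$ such that $u_*=1/(1+s_*\gamma)$ and $\tau_*=(1+\gamma)u_*$ satisfy
\[
\kappa T_1\phi(\tau_*)=L_0,\qquad \kappa T_1\phi(u_*)=L_1,\qquad \kappa T_1\psi_{s_*}=s_*L_0+(1-s_*)L_1.
\]
This remains true if $L_1$ is replaced, here and in the definition of $T_1$, by any number in $[0,L_0]$. Multiplying $\gamma$ by $t\ge1$ divides $T_1$ by a factor in $[1,t^2]$.
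\item $K\phi(1+M/\nu)\le J\le M\log(1+K/\sigma^2)$. For $0\le\ell\le K$,
\[
H(\ell):=F(K-\ell,\sigma^2+\ell)-F(K,\sigma^2)\ge\ell J/K.
\]
\item In regime I, $T^*\sim T_1\sim2(\sqrt{L_0}+\sqrt{L_1})^2/(\kappa\gamma^2)$.
\item In regimes II and III, $J\gtrsim K\log(1+\gamma)$ and $T^*\log(1+\gamma)\lesssim\log N$.
\item Let $K$ be bounded and $T^*\to\infty$, and put $T_0=L_0/(\kappa\phi(1+\gamma))$. Then $\gamma\sim M/\sigma^2$, $T_0\bg^2\to\infty$, $T^*\sim T_1\sim T_0$ and $u_*=1-o(\bg)$. This remains true if $L_1$ is replaced by any non-negative sequence that is $o(T_0\bg^2)$.
\end{enumerate}
\end{lm}

\textbf{Proof:} See Appendix \ref{app_thr}.

\section{Upper Bound on Probability of Error}\label{sec:upper}

Fix $D\subseteq S$ with $|D|=\ell$, and put $U=S\setminus D$. We bound in one step the probability that any competitor $U\cup B$, with $B\subseteq S^c$ and $|B|=\ell$, is preferred to $S$. Define the increasing concave function
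\[
f_U(\lambda)=\log|\eye+\lambda\Sigma_U^{-1}|.
\]
Given a number $d$, call an $M\times\ell$ matrix $Z$ \emph{admissible} if $|\Sigma_U+ZZ^\dagger|\le e^d|\Sigma_U|$. Let $\mathcal E_D$ be the event that $A_D$ is admissible and that $p(Y|U\cup B)\ge p(Y|S)$ for some such $B$ with $A_B$ admissible. In this section $X$ denotes a standard $\ell\times T$ matrix.

\begin{pro}\label{pro_gal}
For $0<s\le\frac12$,
\begin{equation}\label{gal}
\Pr(\mathcal E_D|A_U)^{1-s}\le\binom{N-K}{\ell}^{s}e^{\kappa Tsd}\;\E_X\,e^{-\kappa s\,\tr f_U(X^\dagger X)}.
\end{equation}
\end{pro}

\textbf{Proof:} Put $\alpha=1-s$, $\rho=s/\alpha\le1$ and $L=\binom{N-K}\ell$. Let $p_Z$ be the density of $T$ independent $\FN(0,\Sigma_U+ZZ^\dagger)$ columns. For a standard $Z$, let
\[
m(Y)=\E_Z\big[1_{\{Z\text{ admissible}\}}\,p_Z(Y)^\alpha\big].
\]
Given $A_S$ and $Y$, Markov's inequality and the union bound show that a suitable $B$ exists with probability at most
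\[
\min\{1,Lm(Y)p_{A_D}(Y)^{-\alpha}\}\le L^\rho m(Y)^\rho p_{A_D}(Y)^{-s}.
\]
Averaging over $Y$ and over admissible $A_D$ gives $\Pr(\mathcal E_D|A_U)\le L^\rho\int m^{1/\alpha}$. Equivalently, $\Pr(\mathcal E_D|A_U)^\alpha\le L^s\|m\|_{1/\alpha}$.

Let $c_0=(\kappa/\pi)^{\kappa MT}|\Sigma_U|^{-\kappa T}$. For admissible $Z$,
\[
p_Z(Y)^\alpha=p_Z(0)^{-s}p_Z(\sqrt\alpha\,Y)\le c_0^{-s}e^{\kappa Tsd}\,p_Z(\sqrt\alpha\,Y).
\]
The mixture $\E_Zp_Z$ is the density of $ZX+\Sigma_U^{1/2}Z'$, with $Z'$ standard. It therefore equals $\E_Xq_X$, where $q_X$ is the conditional density given $X$. This density is centered Gaussian, with $q_X(0)=c_0e^{-\kappa\,\tr f_U(X^\dagger X)}$. Since $q_X(\sqrt\alpha\,Y)^{1/\alpha}=q_X(0)^{\rho}q_X(Y)$, the function $Y\mapsto q_X(\sqrt\alpha\,Y)$ has $L^{1/\alpha}$ norm $q_X(0)^s$. Minkowski's inequality gives $\|m\|_{1/\alpha}\le c_0^{-s}e^{\kappa Tsd}\,\E_Xq_X(0)^s$, which proves \eqref{gal}. $\blacksquare$

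\medskip
The expectation in \eqref{gal} can be bounded from a single value of $f_U$.

\begin{pro}\label{pro_wish}
Let $s,g,\Lambda>0$. Suppose that $f_U(\Lambda)\ge g\Lambda$ and $0<w\le\log(1+sg)$.
\begin{enumerate}
\item If $b\ge2$ is an integer and $b\max\{\ell,T\}\,w\le sg\Lambda$, then the expectation in \eqref{gal} is at most $2^\ell e^{-(1-1/b)\kappa\ell Tw}$.
\item If $n=\ell-T+1\ge1$ and $nw\le sg\Lambda$, then it is at most $2^Te^{-\kappa nTw}$.
\end{enumerate}
\end{pro}

\textbf{Proof:} See Appendix \ref{app_wish}.

\medskip
The first part will handle competitors close to $S$ and leads to $T_1$. The second will handle distant competitors and leads to $T_2$.

\section{Lower Bounds on Probability of Error}\label{sec:lower}

The entropy of the support enters through the change-of-measure argument of Verd\'u and Han \cite{VH}.

\begin{pro}\label{pro_vh}
For every probability density $q$ on $\mathbb F^{M\times T}$ and every $t$,
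\[
1-\Pe\le\Pr\Big\{\log\frac{p(Y|S)}{q(Y)}>t\Big\}+e^{t-L_2}.
\]
\end{pro}

\textbf{Proof:} Outside the displayed event we have $p(Y|S)\le e^tq(Y)$. Integrate this over the disjoint decision regions, average over $S$, and use $\binom NK\ge e^{L_2}$. $\blacksquare$

\medskip
An error also occurs when the weakest index in $S$ looks weaker than the strongest index outside $S$. The next lemma locates these two extremes, uniformly in $T\ge1$.

\begin{lm}\label{lm_ext}
Let $Z$ be a standard $M\times T$ matrix, and let $b_1,\dots,b_n$ be unit vectors with $|b_j^\dagger b_k|\le\rho$ for $j\ne k$. Put $V_k=\|b_k^\dagger Z\|^2/T$. Fix $\theta\in(0,1)$ and let $n\to\infty$.
\begin{enumerate}
\item If $\rho\log n\to0$, $u<1$ and $\kappa T\phi(u)\le\theta\log n$, then $\min_kV_k\le u$ w.h.p.
\item If $\rho\to0$, $\tau>1$ and $\kappa T\phi(\tau)\le\theta\log n$, then $\max_k\sqrt{V_k}-1\ge(1+c)(\sqrt\tau-1)$ w.h.p., where $c>0$ depends only on $\theta$.
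\end{enumerate}
\end{lm}

\textbf{Proof:} See Appendix \ref{app_ext}.

\section{The Threshold for the Gaussian Measurement Ensemble}\label{sec:gauss}

\subsection{Eigenvalue Structure}

We need three estimates on the covariance matrices. The first supplies the inputs for Section \ref{sec:upper}. Put $\chi=\log(e+K/\sigma^2)$.

\begin{pro}\label{pro_det}
In regimes IIa and III there are deterministic numbers $d_\ell\ge0$ and increasing functions $f_\ell$, $1\le\ell\le K$, such that w.h.p.
\begin{equation}\label{good}
f_U\ge f_\ell\ \text{ on }[0,\nu],\qquad |\Sigma_{U\cup B}|\le e^{d_\ell}|\Sigma_U|
\end{equation}
for all $\ell$, all $U=S\setminus D$ with $D\subseteq S$ and $|D|=\ell$, and all $\ell$-sets $B$ with $B=D$ or $B\subseteq S^c$. They have the following properties, uniformly in $\ell$.
\begin{enumerate}
\item For fixed $\eta\in(0,\frac14)$ there is $c_\eta>0$ such that, for large $N$ and $\ell\le c_\eta M$,
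\[
f_\ell(\eta\sigma^2)\ge(1-2\eta)\gamma\eta\sigma^2,\qquad d_\ell\le(1+\eta)\ell\log(1+\gamma).
\]
\item $f_\ell(\ell)-d_\ell\ge(1-o(1))\ell J/K$ and $d_\ell=O(\ell J/K)$.
\item If $0\le w=o(\chi)$ and $\ell\gtrsim K/\chi$, then $f_\ell(\ell e^{-w})\ge(1-o(1))f_\ell(\ell)$.
\end{enumerate}
\end{pro}

\begin{pro}\label{pro_res}
W.h.p., all $U\subseteq S$ with $|S\setminus U|\le2$ satisfy $\tr\Sigma_U^{-1}=(1+o(1))\gamma$ and $\|\Sigma_U^{-1}\|=O(\gamma/M)$. In regimes II and III we also have $\log|\Sigma_S|\ge F(K,\sigma^2)-o(J)$ w.h.p.
\end{pro}

\textbf{Proof of Propositions \ref{pro_det} and \ref{pro_res}:} See Appendix \ref{app_det}.

\begin{pro}\label{pro_frob}
W.h.p., all disjoint sets $B,D$ with $|B|=|D|=\ell\le K$ satisfy
\[
\|A_BA_B^\dagger-A_DA_D^\dagger\|_\Fr^2\ge(2-o(1))\,\ell M^2.
\]
\end{pro}

\textbf{Proof:} See Appendix \ref{app_frob}.

\medskip
Proposition \ref{pro_frob} takes the place of the restricted isometry property in \cite{FHJC}. It asks only for a lower bound, and only for differences of supports. This is why one logarithm suffices in (A1).

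\subsection{Necessary Condition}

\begin{thm}\label{thm_nec}
Assume (A1)--(A3) and fix $\varepsilon\in(0,1)$. If $T\le(1-\varepsilon)T^*$, then $\Pe\to1$.
\end{thm}

\textbf{Proof:} More samples cannot increase $\Pe$, so take $T=\lfloor(1-\varepsilon)T^*\rfloor$. By Lemma \ref{lm_thr}, $T^*\sim T_1$ if $K$ is bounded or regime I holds. It is thus enough to treat two cases.

\emph{Case 1: $T\le(1-\varepsilon)T_2$, $K\to\infty$, and regime II or III holds.} In Proposition \ref{pro_vh}, let $q$ have i.i.d.\ $\FN(0,\nu)$ entries. Given $A$, the log-likelihood ratio has mean and variance
\[
\kappa T\big[M\log\nu-\log|\Sigma_S|+\tr\Sigma_S/\nu-M\big]\qquad\text{and}\qquad\kappa T\|\Sigma_S/\nu-\eye\|_\Fr^2.
\]
Since $M/\nu\ge\bg\gtrsim1$, Lemma \ref{lm_thr}(2) gives $J\gtrsim KM/\nu$. The term $\tr\Sigma_S/\nu-M$ has mean zero and standard deviation $O(\sqrt{KM}/\nu)=o(J)$. By Proposition \ref{pro_res}, the conditional mean is therefore at most $(1+o(1))\kappa TJ\le(1-\varepsilon+o(1))L_2$ w.h.p. Next,
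\begin{equation}\label{second}
\E\|\Sigma_S-\nu\eye\|_\Fr^2=K\,\E\|a_1a_1^\dagger-\eye\|_\Fr^2\le2KM^2.
\end{equation}
So the conditional variance has expectation $O(TJ^2/K)=o(L_2^2)$. Take $t=(1-\varepsilon/2)L_2$ and apply Chebyshev's inequality to obtain $\Pe\to1$.

\emph{Case 2: $T\le(1-\varepsilon/2)T_1$.} We find one exchange of indices that increases the likelihood. By Proposition \ref{pro_res}, (F3) and $M\gg\log N$, w.h.p.
\begin{equation}\label{forms}
a_j^\dagger\Sigma_U^{-1}a_k=1_{\{j=k\}}\tr\Sigma_U^{-1}+o(\gamma)
\end{equation}
uniformly over $U\subseteq S$ with $|S\setminus U|\le2$ and $j,k\notin U$. For $j,k\in S$ there are only $O(K^2)=O(M^4)$ choices, so the error is then $O(\gamma\rho_0)$, with $\rho_0=\sqrt{(\log M)/M}$. Fix such an $A$.

Let $b_k$ be the unit vector along $\Sigma_S^{-1/2}a_k$, let $Z=\Sigma_S^{-1/2}Y$, and define $V_k$ as in Lemma \ref{lm_ext}. By \eqref{forms}, $|b_j^\dagger b_k|=o(1)$ for distinct $j,k\notin S$. For distinct $j,k\in S$, put $\Gamma=[a_j\ a_k]^\dagger\Sigma_{S\setminus\{j,k\}}^{-1}[a_j\ a_k]$. The eigenvalues of $\Gamma$ have ratio $1+O(\rho_0)$, and hence so do those of
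\[
[a_j\ a_k]^\dagger\Sigma_S^{-1}[a_j\ a_k]=\Gamma(\eye+\Gamma)^{-1}.
\]
Thus $|b_j^\dagger b_k|=O(\rho_0)$, and $\rho_0\log K\to0$.

Since $s_*\le\frac12$, we have $\tau_*\ge1+\bg/2$. Lemmas \ref{lm_thr}(1) and \ref{lm_ext} now give, w.h.p., indices $i\in S$ and $j\notin S$ with
\begin{equation}\label{ij}
V_i\le(1+o(\bg))u_*,\qquad V_j\ge(1+c\bg)\tau_*.
\end{equation}
If $K$ is bounded, the first inequality follows instead from Chebyshev's inequality, because $T\bg^2\to\infty$ and $u_*=1-o(\bg)$.

Put $U=S\setminus\{i\}$. For $k\in\{i,j\}$, let
\[
q_k=a_k^\dagger\Sigma_U^{-1}a_k\sim\gamma,\qquad r_k=\frac{\|a_k^\dagger\Sigma_U^{-1}Y\|^2}{Tq_k}.
\]
The Sherman--Morrison formula gives
\[
\log\frac{p(Y|U\cup\{k\})}{p(Y|U)}=\kappa T\,h(q_k,r_k),\qquad h(q,r)=\frac{qr}{1+q}-\log(1+q),
\]
and $r_i=(1+q_i)V_i\le(1+o(\bg))\tau_*=:r_-$. With $z=a_j^\dagger\Sigma_U^{-1}a_i=o(\gamma)$, it also gives
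\[
a_j^\dagger\Sigma_U^{-1}Y=a_j^\dagger\Sigma_S^{-1}Y+\frac{z}{1+q_i}\,a_i^\dagger\Sigma_U^{-1}Y,\qquad
a_j^\dagger\Sigma_S^{-1}a_j=q_j-\frac{|z|^2}{1+q_i}.
\]
Hence $\sqrt{r_j}\ge(1-o(\bg))\sqrt{V_j}-o(\bg)\sqrt{r_i}$. By \eqref{ij}, $r_j\ge(1+c'\bg)\tau_*=:r_+$ for some constant $c'>0$.

Since $1-\bg\le u_*\le1$, for $q\sim\gamma$ we have
\[
q\,\partial_qh(q,r_\pm)=\frac q{1+q}\Big(\frac{r_\pm}{1+q}-1\Big)=O(\bg^2).
\]
As $h$ increases in $r$, it follows that
\[
h(q_j,r_j)-h(q_i,r_i)\ge\bg(r_+-r_-)-o(\bg^2)>0.
\]
So $U\cup\{j\}$ has larger likelihood than $S$, and the optimal rule errs. $\blacksquare$

\medskip
We next show what happens when the last condition in (A1) is reversed.

\begin{thm}\label{thm_range}
Suppose that $K\le N/2$, $M\gg\log N$ and $\omega:=K\log(N/K)/M^2\to\infty$. If $T\le e^{\omega}(\sigma^2+K)^2/K$, then $\Pe\to1$.
\end{thm}

\textbf{Proof:} Here $K\gg M$. By (F2) and \eqref{second}, $\Sigma_S$ lies w.h.p.\ in the set of Hermitian matrices $\Sigma$ with
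\[
\|\Sigma-\nu\eye\|\le\nu/2,\qquad\|\Sigma-\nu\eye\|_\Fr\le M\sqrt{\omega K}.
\]
Take a maximal subset $\mathcal N$ of this set that is $\nu M/\sqrt T$-separated in Frobenius norm. The real dimension is at most $M^2$, so comparing volumes gives
\[
\log|\mathcal N|\le M^2\log\big(1+2\sqrt{\omega KT}/\nu\big)\le\big(\tfrac12+o(1)\big)L_2.
\]
Let $q$ be the uniform mixture of the laws of $Y$ with column covariance in $\mathcal N$. All covariances involved have eigenvalues of order $\nu$. Hence the Kullback--Leibler divergence from $p(\cdot|S)$ to the component with the nearest covariance $\Sigma$ is
\[
O(T\|\Sigma_S-\Sigma\|_\Fr^2/\nu^2)=O(M^2)=o(L_2).
\]
The positive part of a log-likelihood ratio has mean at most the divergence plus one. By Markov's inequality, $\log[p(Y|S)/q(Y)]\le\frac34L_2$ w.h.p., and Proposition \ref{pro_vh} applies. $\blacksquare$

\medskip
If in addition $\log\frac NK\asymp\log N$, formula \eqref{Tstar} gives $T^*\asymp\omega\nu^2/K$. The true requirement then exceeds $T^*$ by a factor of order at least $e^\omega/\omega$. Thus the scale $M^2$ in (A1) cannot be enlarged.

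\subsection{Sufficient Condition}

\begin{thm}\label{thm_suf}
Assume (A1)--(A3) and fix $\varepsilon\in(0,1)$. If $T\ge(1+\varepsilon)T^*$, then $\Pe\to0$.
\end{thm}

\textbf{Proof:} \emph{Step 1: reductions.} A decoder can add noise, so $\Pe$ is non-decreasing in $\sigma^2$. Increasing $\sigma^2$ preserves (A2), and $T^*$ is continuous and unbounded in $\sigma^2$. We may thus assume that $T=(1+\varepsilon)T^*$, and then pass to one of the regimes.

In regime IIb, replace $\sigma^2$ by $\delta'M$ for a small constant $\delta'$. Since $\lim K/M>1$, this changes $\gamma$ and $J$, and hence $T^*$, by factors that approach one as $\delta'\to0$. We are then in regime IIa. If $K$ is bounded, use Lemma \ref{lm_thr}(5) to replace $L_1$ by a slowly diverging sequence. After decreasing $\varepsilon$, we have in all cases
\[
(1+\varepsilon)T^*\le T=O(T^*),\qquad \log K\le L_1\le L_0,\qquad L_1\to\infty.
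\]

\emph{Step 2: regime I.} It suffices to analyze the rule that minimizes $\|\hat\Sigma-\Sigma_{S'}\|_\Fr$ over $K$-sets $S'$, where $\hat\Sigma=YY^\dagger/T$. By (F2) and (F3), w.h.p.\ $\|\Sigma_S-\nu\eye\|=o(\nu)$ and $\|a_k\|^2\sim M$ uniformly in $k$. Given such an $A$, the variable $\xi_k=a_k^\dagger(\hat\Sigma-\Sigma_S)a_k$ is distributed as $(1+o(1))\nu M(G_T/T-1)$.

Choose $\eta>0$ with $(1-\eta)^2(1+\varepsilon)>1$, and put
\[
\tau=1+(1-\eta)(\tau_*-1),\qquad u=1-(1-\eta)(1-u_*).
\]
Since $\phi(1+x)\sim x^2/2$ as $x\to0$, we have $\kappa T\phi(\tau)\ge(1+c)L_0$ and $\kappa T\phi(u)\ge(1+c)L_1$. The Chernoff bound for the tail of $G_T/T$ beyond $x$ is $e^{-\kappa T\phi(x)}$. Also, $\tau-u\le(1-\eta)\gamma$. By the union bound, w.h.p.\ all $i\in S$ and $j\notin S$ satisfy
\[
\xi_j-\xi_i\le(1+o(1))\nu M(\tau-u)\le(1-\eta+o(1))M^2.
\]
For $S'=(S\setminus D)\cup B$ with $|B|=|D|=\ell\ge1$, Proposition \ref{pro_frob} now gives
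\[
\|\hat\Sigma-\Sigma_{S'}\|_\Fr^2-\|\hat\Sigma-\Sigma_S\|_\Fr^2
=\|\Sigma_{S'}-\Sigma_S\|_\Fr^2-2\Big(\sum_{j\in B}\xi_j-\sum_{i\in D}\xi_i\Big)\ge(2\eta-o(1))\ell M^2>0.
\]
The rule therefore returns $S$ w.h.p.

\emph{Step 3: regimes IIa and III, few wrong indices.} In these regimes $\gamma\sigma^2\asymp M$ and $T\log(1+\gamma)\lesssim\log N$. For each $\ell$ we choose $s\in(0,\frac12]$ and a bound $\Phi_\ell$ on the expectation in \eqref{gal} that is valid whenever $f_U\ge f_\ell$ on $[0,\nu]$. Put
\[
Q_\ell=\binom K\ell^{1-s}\binom{N-K}\ell^se^{\kappa Tsd_\ell}\,\Phi_\ell.
\]
By Proposition \ref{pro_gal}, the probability that \eqref{good} holds and some support with $\ell$ wrong indices is at least as likely as $S$ is at most $Q_\ell^{1/(1-s)}$. So it is enough to show that $\sum_\ell Q_\ell\to0$.

Fix a small $\eta>0$, and then a much smaller $\delta>0$. Put $\ell_0=\delta MT/\log N$, so that $T\ll\ell_0\le C\delta M$. For $\ell\le\ell_0$, take
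\[
s=\max\{s_*,\eta L_1/L_0\},\qquad R=sL_0+(1-s)L_1,\qquad\beta=\kappa Ts\log(1+\gamma).
\]
Then $L_1\le R\le s(1+1/\eta)L_0$, and $\beta\le C_0R$ with $C_0$ independent of $\eta$ and $\delta$. We claim that
\begin{equation}\label{margin}
\kappa T\psi_s\ge\frac{1+\varepsilon}{1+2\eta}\,R.
\end{equation}
If $s=s_*$, this follows from Lemma \ref{lm_thr}(1). Otherwise $R/(1-s)\le(1+2\eta)L_1$. The function $\psi_s$ is concave in $s$ and $\psi_1=0$, so $\psi_s/(1-s)$ is increasing. Thus $\kappa T\psi_s/(1-s)\ge\kappa T\psi_{s_*}/(1-s_*)\ge(1+\varepsilon)L_1$, which proves \eqref{margin}.

We apply Proposition \ref{pro_wish}(1) with $b=\lceil1/\eta\rceil$, $\Lambda=\eta\sigma^2$, $g=(1-2\eta)\gamma$ and
\[
\kappa Tw=(1-2\eta)\Big[\frac{1+\varepsilon}{1+2\eta}R+\beta\Big].
\]
Proposition \ref{pro_det}(1) gives $f_\ell(\Lambda)\ge g\Lambda$. By \eqref{margin}, $w\le(1-2\eta)\log(1+s\gamma)\le\log(1+sg)$. Finally, $b\ell_0w\lesssim s\delta M/\eta^2$ and $sg\Lambda\asymp s\eta M$, so the remaining hypothesis holds for small $\delta$. We obtain
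\[
\frac{\log Q_\ell}\ell\le R+(1+\eta)\beta+\log2-(1-\eta)\kappa Tw\le\log2-\frac{\varepsilon R}2,
\]
provided that $\eta$ is small in terms of $\varepsilon$ and $C_0$. Since $R\to\infty$, the sum over $\ell\le\ell_0$ tends to zero.

\emph{Step 4: regimes IIa and III, many wrong indices.} We may assume that $K>\ell_0$. We first show that
\begin{equation}\label{chi}
K/\ell_0\lesssim\chi\lesssim\log(1+\gamma),\qquad T\chi\to\infty.
\end{equation}
The bound on $\chi$ follows from $K/\sigma^2\lesssim M/\sigma^2\asymp\gamma$. Lemma \ref{lm_thr}(1) gives
\begin{equation}\label{loc}
\kappa T\log(1+s_*\gamma)\ge s_*L_0+L_1/2.
\end{equation}
With Lemma \ref{lm_thr}(4), this yields $TJ\gtrsim K\log K$. Since also $\kappa TJ\ge K\log\frac NK$, we get $K\log N\lesssim TJ\le TM\chi$, which is the bound on $K/\ell_0$. Now suppose that $T\chi$ is bounded along a subsequence. Then $\gamma\le M/\sigma^2\lesssim M/K\le M/\ell_0\lesssim L_0$. With $z=s_*L_0$, inequality \eqref{loc} becomes $C\log(1+Cz)-z\ge L_1/2$. The left side is bounded above and $L_1\to\infty$, a contradiction. This proves \eqref{chi}.

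Put $w=\sqrt{\chi\log(e\chi)/T}$. Since $T\chi\to\infty$, we have $w=o(\chi)$ and $Tw\gg\log(e\chi)$. For $\ell_0<\ell\le K$, take
\[
n=\ell-T+1\sim\ell,\qquad\Lambda=ne^{-w},\qquad g=\frac{f_\ell(\Lambda)}\Lambda,\qquad s=\frac{nw}{f_\ell(\Lambda)}.
\]
Parts 2 and 3 of Proposition \ref{pro_det} give
\begin{equation}\label{gap}
f_\ell(\Lambda)-d_\ell\ge(1-o(1))\ell J/K,\qquad f_\ell(\Lambda)-d_\ell\gtrsim f_\ell(\Lambda).
\end{equation}
In particular, $s\lesssim w/\log(1+\gamma)\to0$. Moreover, $sg=we^w\ge e^w-1$ and $sg\Lambda=nw$. So Proposition \ref{pro_wish}(2) allows $\Phi_\ell=2^Te^{-\kappa Tsf_\ell(\Lambda)}$. Using $\binom m\ell\le(em/\ell)^\ell$, we get
\[
\log Q_\ell\le\ell\log\frac{eK}\ell+T\log2-s\Big[\kappa T\big(f_\ell(\Lambda)-d_\ell\big)-\ell\log\frac NK\Big].
\]
By \eqref{gap} and $T\ge(1+\varepsilon)T_2$, the bracket is at least $cTf_\ell(\Lambda)$. Its product with $s$ is thus at least $cnTw$. By \eqref{chi}, the first two terms are $O(\ell\log(e\chi))=o(\ell Tw)$. Hence $Q_\ell\le e^{-c\ell Tw}$. Since $Tw\to\infty$, the sum over $\ell>\ell_0$ also tends to zero. $\blacksquare$

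\medskip
The threshold simplifies in several cases of interest.

\begin{cor}\label{cor}
\begin{enumerate}
\item If (A1) holds and $K+\sigma^2\gg M$, the sharp threshold is
\[
T^*\sim\frac2\kappa\Big(\frac{K+\sigma^2}M\Big)^2\Big(\sqrt{\log(N-K)}+\sqrt{\log K}\Big)^2.
\]
\item If $K$ is bounded and $\log N\ll M\ll\sigma^2\log N$, the sharp threshold is
\[
T^*\sim\frac{\log N}{\kappa\,[M/\sigma^2-\log(1+M/\sigma^2)]}.
\]
\item Let $\sigma^2$ be fixed, $K\to\infty$, $K\le N/2$, $M\ge2K$ and $M=\Omega(K\log\frac NK)$. Then $\Pe\to0$ with $T=2$ complex samples or $T=3$ real samples.
\end{enumerate}
\end{cor}

\textbf{Proof:} In the first two cases (A2) holds and $T^*\ge L_0/(\kappa\phi(1+\gamma))\to\infty$, so parts 3 and 5 of Lemma \ref{lm_thr} apply. In the third case (A1)--(A3) hold and $\gamma\asymp M$. Thus $J=(M-K)\log K+O(M)$, and $T_2\to0$. Since $T_1$ decreases in $\gamma$, we may bound it with $\gamma=cK\log\frac NK$. Then $\gamma/L_0\gtrsim K/\log K$, and the choice $s=1/L_0$ in \eqref{Tstar} gives $\kappa T_1\le1+o(1)$. Theorem \ref{thm_suf} applies to every fixed $T>1/\kappa$. $\blacksquare$

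\medskip
The first part shows that at low SNR the necessary condition of \cite{TN} is too small by a factor of order at least $\sigma^2/M$. The second includes the case $K=1$ raised in \cite{TN}. The third replaces their sufficient condition $T\gg\log N/\log\log N$ by an absolute constant.

Neither term of $T^*$ can be dropped. Suppose that $K/M$ and $\sigma^2/M$ have finite positive limits. If $N=2K$, then $T_1\asymp\log N$ while $T_2=O(1)$. If instead $\log K=o(\log N)$, then $T_2/T_1\sim KH'(0)/H(K)$. This ratio has a limit greater than one, because $H'$ decreases from $\phi(1+\gamma)$ to $\phi(1+M/\nu)$.

\section{Conclusions}\label{sec:concl}

Under (A1)--(A3), exact support recovery with a Gaussian measurement matrix has a sharp threshold at $T^*=\max\{T_1,T_2\}$. Only single exchanges and the entropy of the whole support affect its value. Intermediate overlaps add no further condition, which reflects the concavity of $F$.

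Some boundary cases are not covered. They are $K\sim M$ with $\sigma^2=o(M)$, the scale $M^2\asymp K\log\frac NK$, the range $M=O(\log N)$, and the case in which $K$ and $T$ are both bounded. In particular, condition \eqref{TNsuff} allows bounded $K$ with $M\asymp\log N$, which we do not treat; see \cite{JR} for that scale. Our decoders also search over all supports, and we do not know when $T^*$ can be attained in polynomial time.

\appendices

\section{Proof of Lemma \ref{lm_thr}}\label{app_thr}

1) Differentiation shows that
\[
\psi_s=\min_{u>0}\big\{s\phi((1+\gamma)u)+(1-s)\phi(u)\big\},
\]
with minimizer $u=1/(1+s\gamma)$. As $s$ goes from $0$ to $1$, the ratio $\phi(u)/\phi((1+\gamma)u)$ at this minimizer increases from $0$ to $\infty$. Choose $s_*$ so that it equals $L_1/L_0$, and put $T'=L_0/(\kappa\phi(\tau_*))$. Then $\kappa T'\psi_s\le sL_0+(1-s)L_1$ for all $s$, with equality at $s_*$. Hence $T'=T_1$; if $L_1=0$, the infimum is approached as $s\to0$.

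Since $L_0\ge L_1$, we have $0\le\phi(\tau_*)-\phi(u_*)=\gamma u_*-\log(1+\gamma)$. Thus $u_*\ge\log(1+\gamma)/\gamma\ge2/(2+\gamma)$, which means $s_*\le\frac12$. The last claim follows by rescaling $x$ in
\[
\psi_s=s(1-s)\int_0^\gamma\frac{x\,dx}{(1+sx)(1+x)}.
\]

2) The function $H$ is concave, with $H(0)=0$ and $H(K)=J$. So $H(\ell)\ge\ell J/K$, and by \eqref{Fprop}, $J\ge KH'(K)=K\phi(1+M/\nu)$. The upper bound follows from $F(K,\sigma^2)\ge F(0,\sigma^2)$.

3) By part 1, $\tau_*-1=(1+o(1))\sqrt{2L_0/(\kappa T_1)}$ and $1-u_*=(1+o(1))\sqrt{2L_1/(\kappa T_1)}$. Their sum is $\gamma u_*\sim\gamma$, which gives the formula for $T_1$. By part 2, $\kappa T_2\le(2+o(1))L_0/\gamma^2$.

4) In regime II, the bound on $J$ follows from part 2. In regime III, we have $M\ge(1+c)K$ and $\nu\gamma/M=1+K\gamma\bg/M$. Since $x\log(1+a/x)$ increases in $x$, the first term of \eqref{J} is at least $(1+c)K\log\gamma-O(K)$. Hence $J\gtrsim K\log(1+\gamma)$, which bounds $T_2$. For $T_1$, take $s=\frac12$ and note that $\psi_{1/2}\asymp\log(1+\gamma)$.

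5) Suppose that $T_0$ is bounded along a subsequence. Then $\gamma\gtrsim\log N$, and $s=1/\gamma$ gives $T_1=O(1)$. Also $M/\nu\ge\frac12\min\{\gamma,M/K\}\gtrsim\log N$, so $T_2=O(1)$ by part 2. This contradicts $T^*\to\infty$.

Hence $T_0\to\infty$ and $M/\nu\le\gamma=o(\log N)=o(M)$. It follows that $\sigma^2\to\infty$ and $M/\nu\sim\gamma\sim M/\sigma^2$. Part 2 then gives $T_2\le(1+o(1))T_0$. Next, $\min\{T_0,L_0\}\lesssim T_0\bg^2\lesssim L_0$, so $T_0\bg^2\to\infty$. Part 1 gives $T_1\ge T_0$. If $L_1=o(T_0\bg^2)$, then $\phi(u_*)=o(\bg^2)$. So $u_*=1-o(\bg)$, $\tau_*=1+\gamma-o(\gamma)$ and $T_1\sim T_0$. $\blacksquare$

\section{Proof of Proposition \ref{pro_wish}}\label{app_wish}

Concavity gives $f_U(\lambda)\ge g\min\{\lambda,\Lambda\}$. Hence, whenever $mw\le sg\Lambda$,
\begin{equation}\label{scalar}
\E e^{-\kappa sf_U(G_m)}\le(1+sg)^{-\kappa m}+e^{-\kappa sg\Lambda}\le2e^{-\kappa mw}.
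\end{equation}

Replace $X$ by the bidiagonal matrix of (F6). Its rows and columns are the vertices of a path, whose edges $e$ are the non-zero entries. The squared entries $x_e$ are independent and distributed as $G_{m_e}$, where $m_e\le\max\{\ell,T\}$ and $\sum_em_e=\ell T$. A forest has at most one perfect matching, so each minor has at most one non-zero term. The Cauchy--Binet formula therefore gives
\[
|\eye+tX^\dagger X|=\sum_{\text{matchings }\mathcal M}\ \prod_{e\in\mathcal M}tx_e.
\]
Let $\mathcal B_1,\dots,\mathcal B_r$ be vertex-disjoint subpaths. Keeping only the matchings that consist of at most one edge from each, we see that the sum is at least $\prod_j(1+t\sum_{e\in\mathcal B_j}x_e)$. Take logarithms and sum over the eigenvalues $t$ of $\Sigma_U^{-1}$ to get
\[
\tr f_U(X^\dagger X)\ge\sum_{j=1}^rf_U\Big(\sum_{e\in\mathcal B_j}x_e\Big).
\]
The terms on the right are independent.

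For part 1, delete every $b$th edge, choosing the residue class with the smallest sum of $m_e$. At most $\ell$ non-empty subpaths remain. Each has $\sum m_e\le b\max\{\ell,T\}$, and together they have $\sum m_e\ge(1-1/b)\ell T$. Apply \eqref{scalar} to each. For part 2, use the $T$ diagonal edges as subpaths. Each of their weights stochastically dominates $G_n$, so \eqref{scalar} applies with $m=n$. $\blacksquare$

\section{Proof of Lemma \ref{lm_ext}}\label{app_ext}

Put $a=\kappa T\ge\frac12$. By Stirling's formula, $\log V_k$ has density at least $c\sqrt a\,e^{-a\phi(e^x)}$ at $x$. On either half-line, substitute $y=\sqrt{2\phi(e^x)}$. Since $|e^x-1|\le y+y^2/2$, we have $|dx/dy|=y/|e^x-1|\ge1/(1+y)$. Integrate over an interval of length $a^{-1/2}$ in $y$. The tail probability $p$ of $V_k$ beyond a point $v$, on the side away from $1$, then satisfies
\begin{equation}\label{tail}
p\ge\exp\big\{-a\phi(v)-C\big(1+\sqrt{a\phi(v)}\big)\big\}.
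\end{equation}
By (F5), two distinct $V_k$ both lie in this tail with probability at most $p^{2-2\rho}$. By the second moment method, at least one does with probability at least
\begin{equation}\label{smm}
\big[(np)^{-1}+p^{-2\rho}\big]^{-1}.
\end{equation}
In part 1, \eqref{tail} gives $np\to\infty$, and then $p^{-2\rho}\le n^{2\rho}\to1$. This proves the claim.

For part 2, let $\theta'=(1+\theta)/2$, and define $x_0>0$ by $a\phi((1+x_0)^2)=\theta'\log n$. The function $\phi((1+x)^2)/x^2$ decreases from $2$ to $1$ on $x>0$. Hence $Tx_0^2\asymp\log n$ and $x_0\ge\sqrt{\theta'/\theta}\,(\sqrt\tau-1)$. By \eqref{tail} and \eqref{smm}, the $1$-Lipschitz function $\max_k\|b_k^\dagger Z\|$ is at least $\sqrt T(1+x_0)$ with probability at least $n^{-o(1)}$. By (F1), its median is at least $\sqrt T(1+x_0)-o(\sqrt{\log n})$. A second use of (F1) gives $\max_k\sqrt{V_k}\ge1+(1-o(1))x_0$ w.h.p. $\blacksquare$

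\section{Proofs of Propositions \ref{pro_det} and \ref{pro_res}}\label{app_det}

\emph{Proposition \ref{pro_det}, regime IIa.} For $k\le K$ and $v\in[\sigma^2,2\nu]$, we have $v\asymp M$ and $\gamma(k,v)\asymp1$. The singular values of a matrix are jointly $1$-Lipschitz in Frobenius norm. So $A_U\mapsto\tr(v\eye+A_UA_U^\dagger)^{-1}$ has Lipschitz constant at most $\sqrt M\,v^{-3/2}=O(1/M)$. By (F1) and (F4), for fixed $\eta>0$ it differs from $\gamma(|U|,v)$ by more than $\eta$ with probability at most $2e^{-c\eta^2M^2}$. Since $K=O(M)$, there are only $e^{o(M^2)}$ sets of size at most $K$. A union bound over these sets and a finite grid of values of $v/M$, together with monotonicity in $v$, gives w.h.p.
\begin{equation}\label{trace}
\tr(v\eye+A_UA_U^\dagger)^{-1}=\gamma(|U|,v)+o(1)\qquad\text{for all }|U|\le K,\ v\in[\sigma^2,2\nu].
\end{equation}

Now let $U=S\setminus D$, and add the elements $j_1,\dots,j_\ell$ of $B$ one at a time. Let $U_r$ be the set just before $j_r$ is added, and put $q_r=a_{j_r}^\dagger\Sigma_{U_r}^{-1}a_{j_r}$ and $t_r=\tr\Sigma_{U_r}^{-1}$. Then $|\Sigma_{U\cup B}|/|\Sigma_U|=\prod_r(1+q_r)$. Successive conditioning in (F3) gives, for small fixed $\eta$,
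\[
\Pr\Big\{\sum_r|q_r-t_r|>\eta\ell\Big\}\le\big(2e^{-c\eta^2M}\big)^\ell.
\]
There are at most $2N^{2\ell}$ pairs $(D,B)$, and $M\gg\log N$. So w.h.p.\ all these sums are $o(\ell)$. Also, \eqref{vgamma} implies
\begin{equation}\label{shift}
0\le\gamma(k-m,v)-\gamma(k,v)\le m/v\qquad(0\le m\le k).
\end{equation}
Use \eqref{trace} for $t_r$, and use \eqref{shift} to compare the sum over $r$ with the integral of $\partial_kF$. This gives, uniformly,
\begin{equation}\label{chain}
\log\frac{|\Sigma_{U\cup B}|}{|\Sigma_U|}=F(K,\sigma^2)-F(K-\ell,\sigma^2)+o(\ell).
\end{equation}
Since $f_U(\lambda)$ is the integral of the trace in \eqref{trace} over $[\sigma^2,\sigma^2+\lambda]$, the event \eqref{good} holds w.h.p.\ with
\begin{align*}
f_\ell(\lambda)&=(1-\zeta)\big[F(K-\ell,\sigma^2+\lambda)-F(K-\ell,\sigma^2)\big],\\
d_\ell&=F(K,\sigma^2)-F(K-\ell,\sigma^2)+\zeta\ell,
\end{align*}
where $\zeta\to0$ slowly enough.

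By \eqref{vgamma}, $v\gamma(k,v)$ is non-decreasing in $v$. Hence $\gamma(K-\ell,v)\ge\gamma/(1+\eta)$ for $v\le(1+\eta)\sigma^2$. By \eqref{shift}, $d_\ell\le\ell\log(1+\gamma+\ell/\sigma^2)+\zeta\ell$. These two bounds prove part 1. Part 2 follows from $f_\ell(\ell)-d_\ell=H(\ell)-o(\ell)$, $d_\ell=O(\ell)$ and Lemma \ref{lm_thr}. In part 3, $\chi$ is bounded, so $w\to0$ and concavity of $f_\ell$ suffices.

\medskip
\emph{Proposition \ref{pro_det}, regime III.} The matrix $\Sigma_U$ has at least $M-K+\ell$ eigenvalues equal to $\sigma^2$, and w.h.p.\ $\|a_k\|^2\le2M$ for all $k$. So \eqref{good} holds w.h.p.\ with
\[
f_\ell(\lambda)=(M-K+\ell)\log(1+\lambda/\sigma^2),\qquad d_\ell=\ell\log(1+2M/\sigma^2)=\ell\log(1+\gamma)+O(\ell).
\]
Part 1 follows from $\gamma\sigma^2\sim M-K$ and $\gamma\to\infty$. By \eqref{vgamma}, $\gamma(k,v)\le\frac{M-k}v+\frac k{M-k}$ for $k\le K$, and the last term is $O(1)$. Hence
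\begin{align*}
F(K-\ell,\sigma^2+\ell)-F(K-\ell,\sigma^2)&\le f_\ell(\ell)+O(\ell),\\
F(K,\sigma^2)-F(K-\ell,\sigma^2)&\ge\ell\log(1+\gamma)\ge d_\ell-O(\ell).
\end{align*}
Thus $f_\ell(\ell)-d_\ell\ge H(\ell)-O(\ell)$. Part 2 follows because $J/K\gtrsim\log(1+\gamma)\to\infty$. For part 3, concavity again suffices if $\chi$ is bounded. If $\chi\to\infty$, both $\log(1+\ell/\sigma^2)$ and $\log(1+\ell e^{-w}/\sigma^2)$ equal $(1+o(1))\chi$.

\medskip
\emph{Proposition \ref{pro_res}.} In regime I, (F2) and (F3) give $\|\Sigma_S-\nu\eye\|=o(\nu)$ and $\max_k\|a_k\|^2=O(M)=o(\nu)$ w.h.p. So $\|\Sigma_U-\nu\eye\|=o(\nu)$, which proves the claim.

In regime IIa, use \eqref{trace}, the bound $\|\Sigma_U^{-1}\|\le\sigma^{-2}$, and \eqref{chain} with $B=D=S$.

In regime IIb, (F2) and a union bound show that w.h.p.\ all the matrices $\Sigma_U$ in question have smallest eigenvalue at least $cM$. Adding $\delta M$ to $\sigma^2$ then changes $\tr\Sigma_U^{-1}$ and $\gamma$ by $O(\delta)$. It changes $\log|\Sigma_S|$ by $O(\delta M)=O(\delta J)$, and it increases $F$. Apply the result for regime IIa and let $\delta\to0$.

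In regime III, (F2) and interlacing show that w.h.p.\ the non-zero eigenvalues of $A_UA_U^\dagger$ are at least $cM$ for all $U\subseteq S$. Hence $\tr\Sigma_U^{-1}=(M-|U|)/\sigma^2+O(1)\sim\gamma$ and $\|\Sigma_U^{-1}\|=\sigma^{-2}=O(\gamma/M)$. Finally, the choice $g=M/\sigma^2$ in the definition of $F$ gives
\[
F(K,\sigma^2)\le M\log\sigma^2+K\log(1+M/\sigma^2)\le\log|\Sigma_S|+O(K),
\]
and $K=o(J)$. $\blacksquare$

\section{Proof of Proposition \ref{pro_frob}}\label{app_frob}

Fix $B$, $D$ and a small $\eta>0$. The matrices $P=(A_B+A_D)/\sqrt2$ and $Q=(A_B-A_D)/\sqrt2$ are independent and standard, and
\[
\Delta:=A_BA_B^\dagger-A_DA_D^\dagger=PQ^\dagger+QP^\dagger.
\]
Let $p_1,\dots,p_M$ be the eigenvalues of $PP^\dagger$. Put $\Lambda=9\max\{\ell,M\}$ and $\tilde p_m=\min\{p_m,\Lambda\}$. The function $(\sum_m\tilde p_m)^{1/2}$ is $1$-Lipschitz in $P$. By (F2) it equals $\|P\|_\Fr$ w.h.p., so its median is $(1+o(1))\sqrt{\ell M}$. By (F1),
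\begin{equation}\label{trim}
\sum_m\tilde p_m\ge(1-\eta)\ell M
\end{equation}
except with probability $e^{-c\eta^2\ell M}$.

Condition on a $P$ that satisfies \eqref{trim}, and work in an eigenbasis of $PP^\dagger$. The entries $\Delta_{mn}$ with $m<n$ are then independent $\FN(0,p_m+p_n)$. Hence, with i.i.d.\ standard $z_{mn}$,
\[
\|\Delta\|_\Fr^2\ge2\sum_{m<n}(\tilde p_m+\tilde p_n)|z_{mn}|^2.
\]
The weights are at most $2\Lambda$, and their sum is $\Xi=(M-1)\sum_m\tilde p_m$. Since $\E e^{-\kappa t|z|^2}\le e^{-\kappa t+\kappa t^2/2}$ for $t\ge0$, the weighted sum is below $(1-\eta)\Xi$ with probability at most $e^{-\kappa\eta^2\Xi/(4\Lambda)}$. Altogether,
\[
\Pr\big\{\|\Delta\|_\Fr^2<2(1-\eta)^2\ell M(M-1)\big\}\le2e^{-c\eta^2M\min\{\ell,M\}}.
\]
There are at most $(eN/\ell)^{2\ell}$ pairs $(B,D)$. By (A1), $\ell\log(eN/\ell)=o(M\min\{\ell,M\})$ uniformly in $\ell\le K$. The total failure probability is therefore at most $2\sum_{\ell\ge1}e^{-c'M\ell}+2Ke^{-c'M^2}$, which tends to zero. Since $\eta$ is arbitrary, the proposition follows. $\blacksquare$

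\begin{thebibliography}{99}
\bibitem{TN} G. Tang and A. Nehorai, ``Performance analysis for sparse support recovery,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010; arXiv:0908.0744.
\bibitem{JR} Y. Jin and B. D. Rao, ``Support recovery of sparse signals in the presence of multiple measurement vectors,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013; arXiv:1109.1895.
\bibitem{PV} P. Pal and P. P. Vaidyanathan, ``Pushing the limits of sparse support recovery using correlation information,'' \emph{IEEE Trans. Signal Process.}, vol. 63, 2015.
\bibitem{KQP} A. Koochakzadeh, H. Qiao, and P. Pal, ``On fundamental limits of joint sparse support recovery using certain correlation priors,'' \emph{IEEE Trans. Signal Process.}, vol. 66, 2018.
\bibitem{FHJC} A. Fengler, S. Haghighatshoar, P. Jung, and G. Caire, ``Non-Bayesian activity detection, large-scale fading coefficient estimation, and unsourced random access with a massive MIMO receiver,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021; arXiv:1910.11266.
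\bibitem{KM} S. Khanna and C. R. Murthy, ``On the support recovery of jointly sparse Gaussian sources via sparse Bayesian learning,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022; arXiv:1703.04930.
\bibitem{Gao25} J. Gao, Y. Wu, G. Caire, W. Yang, H. V. Poor, and W. Zhang, ``Unsourced random access in MIMO quasi-static Rayleigh fading channels: Finite blocklength and scaling law analyses,'' arXiv:2503.17088.
\bibitem{Gao22} J. Gao, Y. Wu, S. Shao, W. Yang, and H. V. Poor, ``Energy efficiency of massive random access in MIMO quasi-static Rayleigh fading channels with finite blocklength,'' arXiv:2210.11970.
\bibitem{RMT} L. Ramesh, C. R. Murthy, and H. Tyagi, ``Sample-measurement tradeoff in support recovery under a subgaussian prior,'' arXiv:1912.11247.
\bibitem{TH} D. N. C. Tse and S. V. Hanly, ``Linear multiuser receivers: Effective interference, effective bandwidth and user capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.
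\bibitem{VS} S. Verd\'u and S. Shamai, ``Spectral efficiency of CDMA with random spreading,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.
\bibitem{Gal} R. G. Gallager, ``A simple derivation of the coding theorem and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 11, 1965.
\bibitem{AAS} C. Aksoylar, G. K. Atia, and V. Saligrama, ``Sparse signal processing with linear and nonlinear observations: A unified Shannon-theoretic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{SC} J. Scarlett and V. Cevher, ``Limits on support recovery with probabilistic models: An information-theoretic framework,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017; arXiv:1501.07440.
\bibitem{CS} J. Chen and J. Scarlett, ``Exact thresholds for noisy non-adaptive group testing,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2025.
\bibitem{GS} Z. Gao and S. Stoev, ``Fundamental limits of exact support recovery in high dimensions,'' arXiv:1811.05124.
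\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.
\bibitem{BS} Z. Bai and J. W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer, 2010.
\bibitem{Nel} E. Nelson, ``The free Markoff field,'' \emph{J. Funct. Anal.}, vol. 12, 1973.
\bibitem{DE} I. Dumitriu and A. Edelman, ``Matrix models for beta ensembles,'' \emph{J. Math. Phys.}, vol. 43, 2002.
\bibitem{VH} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, 1994.
\end{thebibliography}
\end{document}
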